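\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Wp}{W_{\mathrm{P}}}
\newcommand{\Wa}{W_{\mathrm{A}}}
\newcommand{\kp}{\kappa_{\mathrm{P}}}
\newcommand{\ka}{\kappa_{\mathrm{A}}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{Fair Dynamic Rationing: A Short Proof of the Optimal Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner divides a fixed stock among $n$ agents who reveal possibly correlated demands
one at a time. Manshadi, Niazadeh, and Rodilitz proved that projected proportional
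allocation (PPA) has the best possible worst-case guarantee for both the expected minimum
fill rate and the minimum expected fill rate, for every $n$ and every ratio of expected
demand to supply. We give a short proof of this result at full strength. The fill rate of
a rationed agent is at least the reciprocal of an explicit martingale. This bounds the
expected loss by the area of a staircase, which the Cauchy--Schwarz inequality controls on
every sample path. The argument needs no value-to-go function, no case analysis of the
policy's state, and no linear programming. It gives the tight guarantee for any group of
$k$ agents, and the ex-post and ex-ante theorems are the cases $k=n$ and $k=1$.
\end{abstract}

\section{Introduction}

A relief agency holding a single stockpile must answer the first town that asks for help
before it knows what the other towns will need. If it is generous, later towns may get
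very little. If it is cautious, it may deny help to save supplies that nobody requests.
The first request also carries news, since a large need in one town may signal large
needs elsewhere.

\citet{MNR}, henceforth MNR, determined exactly how much fairness can be guaranteed in
this situation. Their PPA policy splits the remaining stock between the present demand
and the expected future demand, in proportion to their sizes. They proved that no policy
has a better worst-case guarantee, whether fairness is measured ex post or ex ante. The
policy takes one line to state, and our purpose is to give it a comparably simple
analysis.

\subsection{Overview of Contributions}

We measure an agent's service by its \emph{fill rate} (FR), the share of its demand that
is met, and we study the expected minimum FR within a group of $k$ agents.
\begin{enumerate}[label=(\roman*)]
\item We bound this quantity from above for every policy by a direct calculation on one
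family of instances (Theorem~\ref{thm:upper}).
\item We show that PPA attains the bound for all groups at once
(Theorem~\ref{thm:lower}). This is the main step, and it is where our proof differs most
from the original.
\item Taking $k=n$ and $k=1$, we recover MNR's ex-post and ex-ante results, namely their
Theorems 1, 2, and 4, with the same constants and no added assumptions
(Theorem~\ref{thm:main}).
\end{enumerate}

\runin{Replacing the backward induction:}
MNR prove the ex-post guarantee by proposing a lower bound on the value-to-go, with a
coefficient tuned to the number of remaining agents. They verify a strengthening of it by
backward induction, treating sufficient and insufficient supply separately and using a
tangent-line inequality in the second case. We have no such bound to guess. We multiply
the planner's successive forecast revisions to get a martingale, and charge each drop in
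the minimum FR to its terminal value. What remains is a deterministic fact: a staircase
with $k$ steps fills at most a fraction $k/(k+1)$ of the triangle in which it is
inscribed. This is the source of the factor $n/(n+1)$ in MNR's formula.

\runin{Unifying the two notions of fairness:}
For the ex-ante guarantee, MNR use a second induction and a convex lower bound on the FR.
For the upper bounds, they use two linear programs with their duals, and two further
instances. Here the ex-ante results are the one-step case of the ex-post argument, and
one calculation gives all of the upper bounds.

\subsection{Related Work}

\runin{Sequential rationing:}
The expected minimum FR was studied for independent demands by \citet{Lien}. The closest
work to ours is MNR, and we know of no proof of their theorem other than their own. The
model, the policy, and the constants are theirs. So are three ingredients that we reuse:
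the hard instances, the device of capping the running minimum FR, and the lower bound on
the share of stock that PPA leaves at each step. Their ex-ante proof also shows that the
demand-to-supply ratio does not grow in expectation, which is a precursor of our
Lemma~\ref{lem:mart}. We prove everything that we use. Later work treats ex-ante service
through contention resolution \citep{MMS}, the choice of arrival order \citep{GIS}, and
privately known demands \citep{SSI}.

\runin{Maximal inequalities for martingales:}
Our probabilistic technique is classical. Replacing the value of a martingale at a record
time by its terminal value is the standard step in proving Doob's maximal inequality
\citep{Doob}; see also \citet{Ville}. \citet{ABPST} derive such inequalities from
deterministic ones along each path. Sharp bounds on the expected maximum that depend on
the number of steps appear in \citet{HK}; see also \citet{DP}. Our contribution is to see
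that the guarantee of PPA is an inequality of this type, and to prove it with the
staircase bound.

\section{Model and Preliminaries}\label{sec:model}

\runin{Problem setup:}
There is one unit of a divisible good. Agents $i\in[n]=\{1,\dots,n\}$ arrive in order.
Their demands $d_1,\dots,d_n\ge0$ have an arbitrary joint distribution, which the planner
knows. The \emph{supply scarcity} is $\mu=\E[\sum_i d_i]<\infty$. We take $\mu>0$, since
otherwise there is no demand and nothing to prove.

After seeing $d_1,\dots,d_i$, a policy gives agent $i$ an amount
$x_i\in[0,\min\{s_i,d_i\}]$, where $s_1=1$ and $s_{i+1}=s_i-x_i$. A policy may use a
random seed that is independent of the demands. The FR of agent $i$ is $r_i=x_i/d_i$,
with $r_i=1$ when $d_i=0$. We write $\E_i$ for expectation conditional on
$d_1,\dots,d_i$, with $\E_0=\E$. Relations between random variables are understood to
hold almost surely.

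\runin{Objectives and guarantees:}
The ex-post and ex-ante objectives are
\[
\Wp=\E\Big[\min_{i\in[n]}r_i\Big]
\qquad\text{and}\qquad
\Wa=\min_{i\in[n]}\E[r_i].
\]
Both are compared with $\Wbar=\min\{1,1/\mu\}$, their optimal value for deterministic
demands.

\begin{definition}[Fairness Guarantee]
Fix $n$ and $\mu$. A policy has \emph{ex-post guarantee} $\kappa$ if
$\Wp\ge\kappa\Wbar$ for every demand distribution with $n$ agents and scarcity $\mu$.
An \emph{ex-ante guarantee} is defined in the same way using $\Wa$.
\end{definition}

All of our bounds are values of one function. For an integer $k\ge1$, let
\begin{equation}\label{eq:w}
w_k(\mu)=\max_{0<\beta\le1}\Big\{\beta-\frac{k\mu}{2(k+1)}\,\beta^2\Big\}
=\begin{cases}
1-\dfrac{k\mu}{2(k+1)}, & \mu\le\dfrac{k+1}{k},\\[2ex]
\dfrac{k+1}{2k\mu}, & \mu\ge\dfrac{k+1}{k}.
\end{cases}
\end{equation}
The maximum is attained at $\beta_k=\min\{1,\frac{k+1}{k\mu}\}$.

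\section{Optimal Bounds from a Single Argument}

We show that $w_k(\mu)$ is exactly the expected minimum FR that can be guaranteed to a
group of $k$ agents. Section~\ref{sec:upper} gives the upper bound.
Sections~\ref{sec:ppa} and~\ref{sec:lower} show that PPA attains it.
Section~\ref{sec:main} deduces the ex-post and ex-ante guarantees.

\subsection{Upper Bound for a Group of Agents}\label{sec:upper}

The following instance combines MNR's two hard instances for ex-post fairness in one
formula.

\begin{theorem}[Upper Bound for Any Policy]\label{thm:upper}
Let $\mu>0$, and let $S\subseteq[n]$ have $k\ge1$ members. There is a demand
distribution with scarcity $\mu$, with no demand outside $S$, under which every policy
satisfies $\E[\min_{i\in S}r_i]\le w_k(\mu)$.
\end{theorem}

\begin{proof}
Put $p=\mu\beta_k/(k+1)$ and $\delta=2/(k\beta_k)$, and note that $kp\le1$. For each
$j\in[k]$, scenario $j$ has probability $p$. In it, the first $j$ members of $S$ demand
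$\delta$ each, and all other agents demand nothing. With the remaining probability
$1-kp$, there is no demand. The expected total demand is $p\delta k(k+1)/2=\mu$.

Fix the policy's seed, and let $y_j$ be the amount it gives the $j$th member of $S$ in
scenario $k$. Then $\sum_jy_j\le1$. Scenarios $j$ and $k$ agree up to and including this
member's arrival, so the member also receives $y_j$ in scenario $j$. Hence
\[
\E\Big[\min_{i\in S}r_i\Big]
\le 1-kp+p\sum_{j=1}^k\frac{y_j}{\delta}
\le 1-kp+\frac p\delta
=1-\frac{k\mu\beta_k}{k+1}\Big(1-\frac{\beta_k}{2}\Big).
\]
Substituting $\beta_k=1$ or $\beta_k=\frac{k+1}{k\mu}$ gives the corresponding line of
\eqref{eq:w}. Averaging over the seed completes the proof.
\end{proof}

\subsection{The PPA Policy and Its Forecast Martingale}\label{sec:ppa}

Let $\mu_i=\E_{i-1}[d_i+\dots+d_n]$ be the forecast of remaining demand just before agent
$i$ arrives, so that $\mu_1=\mu$ and $\mu_{n+1}=0$. The PPA policy allocates
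\begin{equation}\label{eq:ppa}
x_i=\min\Big\{d_i,\ s_i\,\frac{d_i}{d_i+\mu_{i+1}}\Big\},
\end{equation}
with $x_i=0$ when $d_i=0$.

When agent $j$ arrives, the forecast of $d_j+\dots+d_n$ is revised from $\mu_j$ to
$d_j+\mu_{j+1}$. We record the cumulative effect of these revisions by
\[
M_i=\mu\prod_{j=1}^{i}\frac{d_j+\mu_{j+1}}{\mu_j},\qquad i=0,1,\dots,n,
\]
where a factor with $\mu_j=0$ is read as $1$.

\begin{lemma}[Forecast Martingale]\label{lem:mart}
For every $i\in[n]$:
\begin{enumerate}[label=(\alph*)]
\item $\E_i[M_n]=M_i$, and $\E[M_n]=\mu$;
\item under PPA, if $r_i<1$, then $r_iM_i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the tower property, $\E_{j-1}[d_j+\mu_{j+1}]=\mu_j$. So the $j$th factor is a
nonnegative function of $d_1,\dots,d_j$ with conditional mean $1$ given
$d_1,\dots,d_{j-1}$. Thus $(M_i)$ is a martingale with $M_0=\mu$.

(b) If $r_i<1$, then $d_i>0$. This forces $\mu_1,\dots,\mu_i>0$, because a nonnegative
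random variable vanishes almost surely where its conditional mean does. By
\eqref{eq:ppa}, each agent $j<i$ leaves at least a share $\mu_{j+1}/(d_j+\mu_{j+1})$ of
the stock that it finds. Since $r_i<1$, the minimum in \eqref{eq:ppa} is its second term,
and so
\[
r_i=\frac{s_i}{d_i+\mu_{i+1}}
\ \ge\ \frac{1}{d_i+\mu_{i+1}}\prod_{j<i}\frac{\mu_{j+1}}{d_j+\mu_{j+1}}
=\frac1{M_i}.\qedhere
\]
\end{proof}

\subsection{Matching Lower Bound for the PPA Policy}\label{sec:lower}

\begin{theorem}[Guarantee of PPA for Every Group]\label{thm:lower}
For every demand distribution with scarcity $\mu$ and every $S\subseteq[n]$ with $k\ge1$
members, PPA satisfies $\E[\min_{i\in S}r_i]\ge w_k(\mu)$.
\end{theorem}

\begin{proof}
Fix $\beta\in(0,1]$. Track the group's minimum FR, capped at $\beta$: set $f_0=\beta$,
and let $f_i=\min\{f_{i-1},r_i\}$ for $i\in S$ and $f_i=f_{i-1}$ for $i\notin S$. Let
$g_i=f_{i-1}-f_i\ge0$ be the drop at time $i$.

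If $g_i>0$, then $f_i=r_i<1$, so $f_iM_i\ge1$ by Lemma~\ref{lem:mart}(b). Hence
$g_i\le g_if_iM_i$ always. Since $g_if_i$ is a bounded function of $d_1,\dots,d_i$,
Lemma~\ref{lem:mart}(a) lets us replace $M_i$ by $M_n$ inside the expectation:
\begin{equation}\label{eq:charge}
\beta-\E[f_n]=\sum_{i=1}^n\E[g_i]
\le\sum_{i=1}^n\E[g_if_iM_i]
=\E\Big[M_n\sum_{i=1}^ng_if_i\Big].
\end{equation}

Next, sum the identity $2g_if_i=f_{i-1}^2-f_i^2-g_i^2$ over $i$. At most $k+1$ of the
numbers $g_1,\dots,g_n,f_n$ are nonzero, and they add up to $\beta$. So, on every sample
path, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:stair}
2\sum_{i=1}^ng_if_i=\beta^2-\Big(f_n^2+\sum_{i=1}^ng_i^2\Big)
\le\beta^2-\frac{\beta^2}{k+1}=\frac{k}{k+1}\,\beta^2 .
\end{equation}

Insert \eqref{eq:stair} into \eqref{eq:charge}, and use $M_n\ge0$ and $\E[M_n]=\mu$:
\[
\E\Big[\min_{i\in S}r_i\Big]\ge\E[f_n]\ge\beta-\frac{k\mu}{2(k+1)}\,\beta^2 .
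\]
Maximizing over $\beta$ gives $w_k(\mu)$.
\end{proof}

\begin{remark}[The Staircase]
The sum $\sum_ig_if_i$ is the total area of the rectangles $[f_i,f_{i-1}]\times[0,f_i]$.
They form a staircase inside the triangle $\{(u,v):0\le v\le u\le\beta\}$, and
\eqref{eq:stair} says that equal steps are best. For example, let $n=k=2$ and $\beta=1$,
and let the demands be $(0,0)$, $(1,0)$, or $(1,1)$ with equal probability. This is the
instance of Theorem~\ref{thm:upper} with $\mu=1$. Here $M_2=3$ on the path $(1,1)$ and
$M_2=0$ elsewhere. On that path PPA gives $(f_0,f_1,f_2)=(1,\frac23,\frac13)$, a
staircase of area $\frac13$. Both \eqref{eq:charge} and, on that path, \eqref{eq:stair}
are equalities, and $\Wp=\frac23=w_2(1)$.
\end{remark}

\subsection{Ex-post and Ex-ante Fairness}\label{sec:main}

We can now read off MNR's result.

\begin{theorem}[Optimal Fairness Guarantees; MNR, Theorems 1, 2, and 4]\label{thm:main}
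For every $n\ge1$ and $\mu>0$, PPA has ex-post guarantee $\kp(\mu,n)$ and ex-ante
guarantee $\ka(\mu,n)$, where
\[
\kp(\mu,n)=\begin{cases}
1-\frac{n\mu}{2(n+1)}, & \mu<1,\\[.5ex]
\mu-\frac{n\mu^2}{2(n+1)}, & 1\le\mu<\frac{n+1}{n},\\[.5ex]
\frac{n+1}{2n}, & \mu\ge\frac{n+1}{n},
\end{cases}
\qquad
\ka(\mu,n)=\begin{cases}
1-\frac{\mu}{4}, & \mu<1,\\[.5ex]
\mu-\frac{\mu^2}{4}, & 1\le\mu<2,\\[.5ex]
1, & \mu\ge2.
\end{cases}
\]
No policy, even a randomized one, has a larger guarantee of either kind.
\end{theorem}

\begin{proof}
By \eqref{eq:w}, $\kp(\mu,n)\Wbar=w_n(\mu)$ and $\ka(\mu,n)\Wbar=w_1(\mu)$. For PPA,
Theorem~\ref{thm:lower} with $S=[n]$ gives $\Wp\ge w_n(\mu)$. Applying it to each
singleton gives $\Wa\ge w_1(\mu)$. Conversely, Theorem~\ref{thm:upper} with $S=[n]$ gives
an instance on which every policy has $\Wp\le w_n(\mu)$. With $S=\{n\}$, it gives an
instance on which every policy has $\Wa\le\E[r_n]\le w_1(\mu)$.
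\end{proof}

MNR adopt the convention that $d_n$ is not identically zero. Our lower bound does not
need it, and both instances just used satisfy it.

\section{Concluding Remarks, Extensions, and Future Directions}

\subsection{Summary}

The guarantee of PPA rests on two facts. A rationed agent's FR is at least $1/M_i$ for a
martingale of mean $\mu$, and a staircase with $k$ steps covers at most $k/(k+1)$ of its
triangle. Ex-post and ex-ante fairness differ only in the number of steps allowed. PPA is
worst-case optimal for every group size in between, without knowing which group is being
evaluated.

\subsection{Extension to Sparse Demand}

The group size entered the proof of Theorem~\ref{thm:lower} only as a bound on the number
of drops. This gives a stronger ex-post guarantee when few agents are in need at once.

\begin{corollary}[Guarantee of PPA under Sparse Demand]
Let $k\in[n]$. Suppose that, almost surely, at most $k$ agents have positive demand;
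their identities may be random. Then PPA achieves $\Wp\ge w_k(\mu)$, and no policy
guarantees more over this class of distributions.
\end{corollary}

\begin{proof}
Follow the proof of Theorem~\ref{thm:lower} with $S=[n]$. A positive drop $g_i$ requires
$d_i>0$, so at most $k$ drops are nonzero, and \eqref{eq:stair} holds with this $k$. The
instance of Theorem~\ref{thm:upper} belongs to the class and gives the converse.
\end{proof}

\subsection{Future Directions}

Lemma~\ref{lem:mart} does not refer to the objective, so it may help with other welfare
functions. One candidate is the family of weighted power means, for which MNR give a
lower bound and ask for the tight one. It would also be useful to know how the guarantee
degrades when the forecasts are biased and $(M_i)$ is no longer a martingale.

\end{document}
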